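# Multipolar Kondo Effect at Arbitrary Coupling: Large Spins and the ¹⁷³Yb Mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity of spin $F$ in a single band of spin-$I$ fermions is in general coupled through multipoles of high rank. For the ¹S₀–³P₂ mixture of ¹⁷³Yb, third-order scaling has suggested a non-Fermi liquid, but the low-temperature physics was left open. Here the same Hamiltonian is solved at arbitrary coupling in the limit where $F$, $I$ and the spin $J$ of the exchange channel grow in proportion. We prove that the partition function and the multipole correlators converge to the sum of non-crossing diagrams at every positive temperature. In this limit each antiferromagnetic channel has its own stable non-Fermi liquid fixed point, and the phase boundaries are found exactly. The rank-$l$ multipole has a dimension obeying $\Delta_l(1-\Delta_l)=\alpha(1-\alpha)[1-P_l^2(\cos\theta)]$, where $\alpha=F/(F+J)$ and $\theta$ is an angle of the triangle $(F,J,I)$. For the actual ytterbium spins we prove that the one-site ground state is a unique singlet. The strong coupling fixed point is then a stable Fermi liquid, contrary to an earlier argument.

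## I. Introduction

**Background.** Nozières and Blandin showed that an over-screened impurity flows to a non-Fermi liquid (NFL) fixed point [1]. A single band suffices for this if its fermions carry a large spin. For dipolar exchange that model has an exact solution [2,3], but Sengupta and Kim noticed that the fixed point has a relevant, rotationally invariant perturbation once both spins are large enough [2]. Multipolar exchange must then be kept.

Particular small-spin models have been treated by the numerical renormalization group and by conformal field theory [4–6]. General couplings have been treated in low orders of perturbation theory [7].

Kuzmenko, Kuzmenko, Avishai and Jo derived a multipolar Hamiltonian for ¹⁷³Yb, with $F=\frac32$, $J=2$ and $I=\frac52$ [8]. Their third-order scaling equations have three stable finite fixed points. They argued from a variational state that the strong coupling limit is unstable, and inferred an NFL phase. The truncation has no error estimate, and observables were obtained only above the Kondo temperature $T_K$.

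**In the present work** we replace the expansion in the coupling by a limit of large spins, taken at fixed coupling. There are three results.

1. The entire exchange series reduces to its non-crossing part, with the explicit error bound (8). The bound holds for any band and any rotationally invariant exchange.
2. In the large-spin limit we obtain the fixed points, their basins of attraction, the residual entropy and the dimensions of all multipoles of fixed rank.
3. For the ytterbium spins we determine the strong coupling ground state exactly.

Several ingredients come from earlier work. The non-crossing equations and their threshold singularities are classical [9]. They are known to describe the large-$n$ limit of the SU($n$)×SU($m$) Kondo model, which has $nm$ fermion species [10,11]. Our model has only $2I+1$ species and SU(2) symmetry, and its multipole spectrum is different.

That large $3j$ couplings favour melonic diagrams goes back to Amit and Roginsky [12]. Biggs, Lin and Maldacena recently applied this idea to an SYK-like model, and used $6j$ symbols to find spin-dependent dimensions [13]. We need control of a whole series, and obtain it by an operator argument in the spirit of deformed commutation relations [14]. Strong coupling limits of impurities with two magnetic configurations were studied in Ref. [15].

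The error bounds, the zero-temperature asymptotics of the limiting equations and the ytterbium singlet are proved. The passage to low finite temperature and the stability of the Fermi liquid use standard scaling arguments. All large-spin statements take the spins to infinity before $T\to0$.

**Organization.** Section II defines the Hamiltonian, and Sec. III sums the exchange series. The fixed points are found in Sec. IV and their observables in Sec. V. Section VI treats ytterbium at strong coupling, and Sec. VII concludes. Two technical calculations are placed in the Appendices.

## II. Multipolar Kondo Hamiltonian

### A. The total Hamiltonian

Write $d_X=2X+1$, and let $V_X$ be the spin-$X$ space. The Clebsch–Gordan coefficients define maps $B_i^J:V_F\to V_J$ by
$$\langle J,j|B_i^J|F,f\rangle=C^{F,f}_{J,j;I,i}.$$
Their orthogonality relations are
$$\sum_iB_i^{J\dagger}B_i^J=1,\qquad \sum_iB_i^{J'}B_i^{J\dagger}=\gamma_J\delta_{JJ'},\qquad \gamma_J=\frac{d_F}{d_J}.\tag{1}$$

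Let $H_c$ describe a free band of spin-$I$ fermions. Let $c_i^\dagger$ create a fermion in the normalized orbital at the impurity, whose density of states is $\rho(\epsilon)$. We study
$$H=H_c-\sum_J\lambda_JA_J^\dagger A_J,\qquad A_J=\sum_iB_i^Jc_i^\dagger .\tag{2}$$
The impurity always has spin $F$, and $J$ only labels an exchange channel.

The Kondo Hamiltonian of Ref. [8] has one channel, and $\lambda>0$ is antiferromagnetic:
$$H_K=\lambda\sum_{i,i'}B_i^\dagger B_{i'}\,c_{i'}^\dagger c_i=\lambda\,(1-A^\dagger A).\tag{3}$$

On states with one hole, $A_J^\dagger A_J$ is $\gamma_J$ times the projector onto total spin $J$ of the impurity and the hole. These projectors span all rotationally invariant couplings. Thus Eq. (2) is the general sum of potential, dipole, quadrupole and higher terms, written in another basis.

### B. The small parameter

Define the recoupling operators
$$R^J=\sum_{i,i'}B_i^{J\dagger}B_{i'}^J\otimes|i'\rangle\langle i|,\qquad \tilde R^{J'J}=\sum_{i,i'}B_i^{J'}B_{i'}^{J\dagger}\otimes|i'\rangle\langle i| .$$
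The first acts on the impurity and a particle. The second acts on the channel spin and a hole. Each describes the interchange of two spin-$I$ lines, so on total spin $K$ it reduces to a $6j$ symbol [16]:
$$r_K=(-1)^{2I+2F}d_F\begin{Bmatrix}I&J&F\\ I&K&F\end{Bmatrix},\qquad \tilde r_K=(-1)^{2I+J+J'}d_F\begin{Bmatrix}I&F&J\\ I&K&J'\end{Bmatrix}.\tag{4}$$
For $J\ne J'$ only the modulus of $\tilde r_K$ will matter.

Let $\delta$ be the largest of all $|r_K|$ and $|\tilde r_K|$ among the channels with $\lambda_J\neq0$. For the same channels put
$$\Lambda=\sum_J|\lambda_J|,\qquad \kappa=\max(1,\gamma_J).$$

By the *large-spin limit* we mean $N\to\infty$ with $\Lambda$ bounded, under the following condition. For each coupled channel, $(F,J,I)/N$ stays in a compact set of non-degenerate triangles with $I\ne F$ and $I\neq J$. Appendix A proves that in this limit
$$\delta\le CN^{-1/6}.\tag{5}$$
An example is $(F,J,I)=N(\frac32,2,\frac52)$, whose first member is ytterbium.

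## III. Summation of the Exchange Series

### A. Non-crossing equations and error bound

At inverse temperature $\beta$, the particle and hole propagators are
$$g_\pm(\tau)=\int d\epsilon\,\rho(\epsilon)\frac{e^{\mp\epsilon\tau}}{1+e^{\mp\beta\epsilon}}.$$
Let $*$ denote convolution on $[0,\tau]$, and define $G_F$ and $G_J$ by
$$\partial_\tau G_F=\Big(g_+\sum_JG_J\Big)*G_F,\qquad G_F(0)=1,\tag{6}$$
$$G_J=\lambda_J\,\delta(\tau)+\lambda_J\gamma_J\,(g_-G_F)*G_J .\tag{7}$$
The delta function counts with full weight. Iteration generates all non-crossing diagrams. A particle line carries $g_+$. A hole line carries $\gamma_Jg_-$ and has the same $J$ at both ends.

Let $Z_{\rm imp}$ be the partition function divided by that of the free band. We show that **for all spins, bands, couplings and temperatures with $30\beta\Lambda\delta\le1$,**
$$\boxed{\ \Big|\frac{Z_{\rm imp}}{d_F}-G_F(\beta)\Big|\le 6\,\delta\,e^{12\kappa\beta\Lambda}.\ }\tag{8}$$
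The Peierls–Bogoliubov inequality gives $Z_{\rm imp}/d_F\ge e^{-\beta\Lambda}$. By Eq. (5), the relative error therefore vanishes in the large-spin limit at every $T>0$, however strong the coupling.

### B. Derivation

**1. Vacuum representation.** The order-$n$ term of $Z_{\rm imp}/d_F$ is an integral over $0<\tau_1<\dots<\tau_n<\beta$. Its integrand is the free average of $A^\dagger A(\tau_n)\cdots A^\dagger A(\tau_1)$, with a normalized trace over the impurity.

We first write the contractions as scalar products, using a device like that of Ref. [17]. For each $\epsilon$, choose unit vectors $w_t$ with $\langle w_t,w_s\rangle=e^{-|\epsilon||t-s|}$. They exist because this kernel is positive definite. Put
$$\xi_t=\frac{w_t}{\sqrt{1+e^{-\beta|\epsilon|}}},\qquad \xi'_t=\begin{cases}\xi_t,&\epsilon\ge0,\\ \xi_{t-\beta},&\epsilon<0,\end{cases}$$
and form the direct integral over $\rho(\epsilon)d\epsilon$. The resulting vectors have norm at most 1, and
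$$\langle\xi'_t,\xi_s\rangle=g_+(t-s)\qquad(0\le s\le t\le\beta).$$
Reversing the sign of $\epsilon$ gives vectors $\eta_t,\eta'_t$ that reproduce $g_-$ in the same way.

Introduce auxiliary particle and hole fermions $p$ and $h$, and substitute
$$c_i^\dagger(t)\to p_i^\dagger(\xi_t)+h_i(\eta'_t),\qquad c_i(t)\to p_i(\xi'_t)+h_i^\dagger(\eta_t).$$
By Wick's theorem, every time-ordered thermal average becomes a vacuum average. We now have $A=a^\dagger+b$ and $A^\dagger=a+b^\dagger$, where
$$a^\dagger=\sum_iB_ip_i^\dagger(\xi),\quad a=\sum_iB_i^\dagger p_i(\xi'),\quad b^\dagger=\sum_iB_i^\dagger h_i^\dagger(\eta),\quad b=\sum_iB_ih_i(\eta').$$
For given channels, the order-$n$ integrand is a sum of $4^n$ words. Each word has $2n$ of these letters.

**2. Exchange relations.** Anticommuting the fermions and using Eq. (1) gives
$$\begin{aligned}a_Ja_J^\dagger&=\langle\xi',\xi\rangle-\sum_{i,i'}B_i^{J\dagger}B^J_{i'}\,p_{i'}^\dagger(\xi)p_i(\xi'),\\ b_{J'}b_J^\dagger&=\gamma_J\delta_{JJ'}\langle\eta',\eta\rangle-\sum_{i,i'}B_i^{J'}B_{i'}^{J\dagger}\,h_{i'}^\dagger(\eta)h_i(\eta').\end{aligned}\tag{9}$$
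The last term of the first line applies $R^J\otimes|\xi\rangle\langle\xi'|$ to the impurity and to each particle in turn. The last term of the second line does the same with $\tilde R$ and the holes. On states with at most $n$ fermions, both terms have norm at most $n\delta$.

Taking equal vectors in Eq. (9) bounds the norm of a creation letter by $(\kappa+n\delta)^{1/2}$. Annihilation letters are adjoints of such operators and obey the same bound. A word with non-zero vacuum average has $n$ creators, so it never produces more than $n$ fermions.

**3. Reduction of a word.** Read a word from the right and find its first annihilator. If this is the first letter, the word vanishes. Otherwise it directly follows a creator. The letters alternately map $V_F\to V_J$ and $V_J\to V_F$, so the pair is $aa^\dagger$ or $bb^\dagger$.

Apply Eq. (9) to this pair. The last term contributes at most $n\delta(\kappa+n\delta)^{n-1}$. The scalar term has modulus at most $\kappa$ and multiplies a word with two fewer letters.

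Repeating this step pairs each annihilator with the latest unpaired creator. That is precisely the non-crossing pairing, with the weights in Eqs. (6) and (7). By induction, the word differs from its non-crossing value by at most
$$n^2\delta\,(\kappa+n\delta)^{n-1}.$$

**4. Sum over orders.** The channel sums give at most $\Lambda^n$, and the time integral gives $\beta^n/n!$. Since $\kappa\ge1$, the total error is at most
$$\delta\sum_{n\ge1}n^2\,\frac{(4\beta\Lambda)^n(\kappa+n\delta)^n}{n!}.$$
Use $x^n/n!\le s^{-n}e^{sx}$ with $s=12\beta\Lambda$. By assumption $e^{s\delta}\le e^{0.4}<\frac32$, so the fraction is at most $2^{-n}e^{12\kappa\beta\Lambda}$. The identity $\sum n^22^{-n}=6$ completes the proof of Eq. (8).

### C. Multipole correlation functions

Consider a single channel, as in Eq. (3), and fix $l\ge1$. Let $O_X$ be the zero component of the rank-$l$ tensor on $V_X$, normalized by ${\rm Tr}\,O_X^2=d_X$. The Wigner–Eckart theorem gives
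$$\sum_iB_i^\dagger O_JB_i=\psi_lO_F,\qquad \sum_iB_iO_FB_i^\dagger=\gamma\psi_lO_J .$$
Here $|\psi_l|\le1$, and Racah's asymptotic formula [16] gives
$$\psi_l=(-1)^{F+J+I+l}\sqrt{d_Fd_J}\begin{Bmatrix}F&F&l\\J&J&I\end{Bmatrix}\ \longrightarrow\ P_l(\cos\theta),\qquad \cos\theta=\frac{F^2+J^2-I^2}{2FJ}.\tag{10}$$

The reduction above also works when $O_X$ stands between the two letters of a pair. The scalar term then carries the tensor outward and acquires a factor $\psi_l$.

To bound the other term, note that $O_J$ is a polynomial of degree $l$ in $J^z/N$ with bounded coefficients, and that $J^zB_i=B_i(F^z-i)$. Inserting $O_J$ into $R$ thus gives a finite sum of terms in which $R$ is multiplied by bounded operators. Its norm is at most $C_l\delta$. The same argument applies to $\tilde R$.

Consequently, at fixed $\beta$,
$$\langle O_F(\tau)O_F(0)\rangle=\frac{G_F^{(l)}(\beta-\tau,\tau)}{G_F(\beta)}+O(\delta).\tag{11}$$
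Here $G_X^{(l)}(t,s)$ is the non-crossing sum on an interval of length $t+s$, with the tensor inserted at time $s$. Every line passing over the insertion has an extra factor $\psi_l$.

## IV. Fixed Points and Their Stability

We now solve Eqs. (6) and (7) at $T=0$. Take a flat band, $\rho=1/2D$ for $|\epsilon|<D$, and finitely many channels. The Laplace transforms $G_X(z)=1/Y_X(z)$ satisfy
$$Y_F=z-\rho\int_0^D\!d\epsilon\sum_JG_J(z+\epsilon),\qquad \frac{Y_J}{\gamma_J}=\frac1{\mu_J}-\rho\int_0^D\!d\epsilon\,G_F(z+\epsilon),\tag{12}$$
where
$$\mu_J=\gamma_J\lambda_J .$$
The last integral is the same for every channel. Hence the differences $1/\mu_J-1/\mu_{J'}$ are exact invariants of the flow.

Suppose that the largest of the $\mu_J$ is positive. Let $W$ be the set of channels attaining it, and put $d_W=\sum_{J\in W}d_J$. These channels share the function $y=Y_J/\gamma_J$. While $y$ and $Y_F$ are positive, the other $G_J$ stay bounded.

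Differentiating Eq. (12) gives
$$Y_F'=1+\rho\sum_J[G_J(z)-G_J(z+D)],\qquad y'=\rho\,[G_F(z)-G_F(z+D)].\tag{13}$$
Lower $z$ from $+\infty$. As long as $Y_F$ and $y$ are positive, we have $y'>0$ and $Y_F'\ge1$. At least one of the two must therefore vanish at a finite threshold $z_0$.

In fact both vanish there. If only $y$ did, $y'$ would be bounded. The first integral in Eq. (12) would then diverge logarithmically and make $Y_F$ negative. If only $Y_F$ did, the same argument would make $y$ negative.

With $x=z-z_0\to0^+$, Eq. (13) becomes
$$Y_F'=\frac{\rho\,d_W}{d_F\,y}+O(1),\qquad y'=\frac\rho{Y_F}+O(1).$$
It follows that $(yY_F)'\to\rho/\alpha$ and $xy'/y\to\alpha$, where
$$\alpha=\frac{d_F}{d_F+d_W}.\tag{14}$$
Substituting these estimates back shows that the relative corrections vanish as a power of $x$. Thus
$$y\propto x^\alpha,\qquad Y_F\propto x^{1-\alpha},\qquad yY_F\simeq\rho x/\alpha.\tag{15}$$

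These are the threshold laws of Refs. [9,10], now obtained for the multipolar model without assuming weak coupling. They give the following phase diagram.

- **Stable fixed points.** If one channel $J$ has the largest $\mu_J>0$, the system reaches a fixed point with $\alpha=d_F/(d_F+d_J)$. Changes of the couplings that keep this channel in the lead leave the exponents unchanged. The other channels give relative corrections $O(x^\alpha)$ and are irrelevant.
- **Unstable fixed points.** The phase boundaries lie exactly at $\gamma_J\lambda_J=\gamma_{J'}\lambda_{J'}$, where Eq. (14) holds with the combined dimension $d_W$. A small detuning adds a constant to $y\propto x^\alpha$. It takes over below a scale proportional to $|\mu_J-\mu_{J'}|^{1/\alpha}$.

In particular, in the large-spin limit the Hamiltonian (3) reaches the same stable fixed point for every $\lambda>0$.

## V. Multipole Susceptibilities and Entropy

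### A. Scaling dimensions

Return to one channel, so that $\gamma=\alpha/(1-\alpha)$. A weak static field coupled to $O_F$ changes $Y_X$ by the field times a vertex function $u_X$. The rule below Eq. (11) gives
$$u_F=1+\psi_l\rho\int_0^D\!d\epsilon\,(G_J^2u_J)(z+\epsilon),\qquad u_J=\gamma\psi_l\rho\int_0^D\!d\epsilon\,(G_F^2u_F)(z+\epsilon).\tag{16}$$
Iteration expresses $u_F$ as a series in $\psi_l^2$ with positive terms, so $u_F\ge1$.

The relative changes are $v_X=u_X/Y_X$. Differentiate Eq. (16) and use Eq. (15), which gives $Y_FY_J\simeq\rho x/(1-\alpha)$. The result is
$$x\frac{d}{dx}\begin{pmatrix}v_F\\v_J\end{pmatrix}=-\begin{pmatrix}1-\alpha&(1-\alpha)\psi_l\\ \alpha\psi_l&\alpha\end{pmatrix}\begin{pmatrix}v_F\\v_J\end{pmatrix}.\tag{17}$$
The omitted corrections to the matrix, and the omitted source terms, vanish as powers of $x$. They do not change the exponents.

An operator of dimension $\Delta$ produces a relative change $v\propto x^{\Delta-1}$. Equation (17) then requires
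$$\Delta(1-\Delta)=\alpha(1-\alpha)(1-\psi_l^2).$$

For $0<|\psi_l|<1$, one root lies below $\alpha$ and the other above it. The inequality $u_F\ge1$ implies $v_F\ge{\rm const}\times x^{\alpha-1}$, so the solution must contain the smaller root. In the large-spin limit we conclude that
$$\boxed{\ \Delta_l=\frac12\Big[1-\sqrt{1-4\alpha(1-\alpha)\big(1-P_l^2(\cos\theta)\big)}\Big],\qquad\alpha=\frac F{F+J}.\ }\tag{18}$$
If $P_l(\cos\theta)=0$, Eq. (16) decouples and $\Delta_l=\alpha$. This agrees with Eq. (18) when $\alpha\le\frac12$.

The low-temperature correlator is proportional to $[\pi T/\sin\pi T\tau]^{2\Delta_l}$, as explained in Appendix B. Whenever $\Delta_l<\frac12$, the local susceptibility therefore diverges:
$$\chi_l(T)\propto T^{2\Delta_l-1},\qquad T\ll T_K.\tag{19}$$

In the SU($n$)×SU($m$) model, all traceless impurity operators share the dimension $n/(n+m)$ [11]. Here they split according to rank. The splitting depends on the fermion spin through $\theta$, although $\theta$ does not enter the free energy.

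### B. Residual entropy

Appendix B gives $Z_{\rm imp}\simeq e^{\beta z_0+S_0}$ at low temperature, with
$$S_0=\ln\Big[(2F+1)\frac{\sin\pi\alpha}{\pi\alpha}\Big].\tag{20}$$
The moment is thus neither free nor fully screened.

### C. The ytterbium proportions

For $F:J:I=\frac32:2:\frac52$ the triangle has a right angle, so $\theta=\pi/2$ and $\alpha=\frac37$. The large-spin limit gives

| Multipole | $P_l(\cos\theta)$ | $\Delta_l$ | $\chi_l(T)$ |
|---|---|---|---|
| dipole | $0$ | $3/7$ | $T^{-1/7}$ |
| quadrupole | $-1/2$ | $(7-\sqrt{13})/14$ | $T^{-\sqrt{13}/7}$ |
| octupole | $0$ | $3/7$ | $T^{-1/7}$ |

The quadrupole response is more singular than the magnetic one, and its exponent is irrational. A tensor light shift $Q$ couples to this operator and cuts off the NFL regime at $T^*\propto|Q|^{1/(1-\Delta_2)}$.

These are values for large spins in the stated proportion. For ¹⁷³Yb itself they are only an extrapolation.

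## VI. The Strong Coupling Regime of ¹⁷³Yb

Now set $(F,J,I)=(\frac32,2,\frac52)$. Equation (4) gives
$$\begin{aligned}105\,r_K&=21,\,-47,\,46,\,30&&(K=1,2,3,4),\\105\,\tilde r_K&=-28,\,47,\,-48,\,22,\,40&&(K=\tfrac12,\tfrac32,\tfrac52,\tfrac72,\tfrac92).\end{aligned}\tag{21}$$
These values obey the sum rules ${\rm Tr}R={\rm Tr}\tilde R={\rm Tr}\tilde R^2=4$ and ${\rm Tr}R^2=\frac{16}5$, which follow from Eq. (1). Here $\delta=\frac{16}{35}$, so Eq. (8) gives no information at low temperature.

For $\lambda\gg D$, one first diagonalizes Eq. (3) on the orbital at the impurity. We show that **its ground state is a unique spin singlet, containing three fermions, with energy $-5\lambda/7$.**

Let the orbital hold $n$ fermions and $\nu=6-n$ holes. The operator $A$ removes one hole. The non-zero spectrum of $A^\dagger A$ is therefore that of $AA^\dagger$ on states with $\nu-1$ holes, where
$$AA^\dagger=\frac45-\sum_{a=1}^{\nu-1}\tilde R^{(a)}\le\frac45+\frac{16}{35}(\nu-1).\tag{22}$$

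**Three or more fermions.** For $n=6$ the energy is $\lambda$. For $n=5,4,3$, Eq. (22) bounds $H_K/\lambda$ from below by $\frac15$, $-\frac9{35}$ and $-\frac57$, respectively.

**Fewer than three fermions.** Here we use $H_K/\lambda=\sum_aR^{(a)}$. The lowest values for $n=0$ and $n=1$ are $0$ and $-\frac{47}{105}$.

For $n=2$, let $P$ project onto $K=2$ in $V_F\otimes V_I$. On one hole $A^\dagger A=\frac45P$. Equation (22) with $\nu=2$ therefore shows that $P^{(1)}+P^{(2)}\le\frac{11}7$ on antisymmetric pairs. Equation (21) gives $R\ge\frac15-\frac{68}{105}P$. Hence
$$\frac{H_K}{\lambda}\ge\frac25-\frac{68}{105}\cdot\frac{11}7=-\frac{454}{735}>-\frac57 .$$

**The case of equality.** For $n=3$, equality in Eq. (22) requires each of the two remaining holes to couple with $J=2$ to spin $\frac52$. The two holes must also be antisymmetric. At total spin $L$, this is possible only if the overlap of the two coupling schemes has modulus one. For $L=0,\dots,5$, that modulus is
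$$6\left|\begin{Bmatrix}5/2&5/2&2\\5/2&5/2&L\end{Bmatrix}\right|=1,\ \frac{23}{35},\ \frac1{10},\ \frac{29}{70},\ \frac12,\ \frac5{14}.$$
Only $L=0$ qualifies.

There is exactly one such state. The two holes form spin 2, which is antisymmetric, and combine with $J=2$ into a singlet. In this state either hole must couple with $J$ to spin $\frac52$, so the bound is attained. Applying $A^\dagger$ gives the claimed ground state.

The singlet is separated from all other local states by a gap proportional to $\lambda$. Perturbation theory in $D/\lambda$ therefore produces only local operators built from the remaining free fermions. By spin and charge conservation, the only marginal one is potential scattering, and all others are irrelevant. By Nozières' argument [18], the strong coupling fixed point is a stable Fermi liquid with no residual entropy. This remains true under small changes of the ratios between the multipole couplings.

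The trial state of Ref. [8] couples the three fermions to spin $\frac92$, so its total spin is at least 3. It misses their spin-$\frac32$ multiplet, which screens the impurity completely. An NFL phase of ytterbium therefore cannot be inferred from an instability at strong coupling.

There is no conflict with Sec. IV, where the spins become large before the temperature is lowered. The comparison shows that the order of these limits must be respected.

## VII. Conclusion

The multipolar Kondo model has a limit in which it can be solved at arbitrary coupling. When its three spins grow in proportion, the non-crossing equations become exact, with the error bound (8). The channel with the largest positive $\gamma_J\lambda_J$ then selects a stable NFL fixed point. For the Hamiltonian (3), its multipole dimensions and entropy are given by Eqs. (18) and (20).

For the spins of ¹⁷³Yb, the strong coupling ground state is an exact singlet, and the resulting phase is a Fermi liquid.

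We have not determined the weak coupling ground state of ¹⁷³Yb. If it is the NFL proposed in Ref. [8], then Sec. VI implies a quantum phase transition as the exchange is increased.

## Appendix A: Bound on the Recoupling Operators

*Main point.* Suppose the triangles $(j_1,j_2,j_3)/N$ and $(j_1,l_2,l_3)/N$ stay in a compact set of non-degenerate triangles. Then, uniformly in $K$,
$$\sqrt{d_{j_1}d_K}\left|\begin{Bmatrix}j_1&j_2&j_3\\K&l_2&l_3\end{Bmatrix}\right|\le CN^{-1/6}.\tag{A1}$$

This implies Eq. (5). Move the middle column of each symbol in Eq. (4) to the front, and use $K\ge|I-F|$ or $K\ge|I-J|$. Both lower bounds are of order $N$.

To prove Eq. (A1), replace $j_1$ by a running spin $j$. Let $q_j$ be the $6j$ symbol multiplied by $\sqrt{d_jd_K}$. Orthogonality gives $\sum_jq_j^2=1$. The Schulten–Gordon recurrence [19] takes the form
$$a_{j+1}q_{j+1}+b_jq_j+a_jq_{j-1}=K(K+1)\,q_j.$$
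With the abbreviation $\bar\jmath=j(j+1)$, its coefficients are
$$a_j^2=\frac{[j^2-(j_2-j_3)^2]\,[(j_2+j_3+1)^2-j^2]\,[j^2-(l_2-l_3)^2]\,[(l_2+l_3+1)^2-j^2]}{4j^2(4j^2-1)},$$
$$2b_j=\bar\jmath_2+\bar\jmath_3+\bar l_2+\bar l_3-\bar\jmath+\frac{(\bar\jmath_2-\bar\jmath_3)(\bar l_2-\bar l_3)}{\bar\jmath}.$$

Neither coefficient depends on $K$. Near $j_1$, non-degeneracy gives $a_j\ge cN^2$, and both coefficients change by $O(N)$ per step.

Relabel the sites by $m=j-j_1$, and restrict to $|m|\le M=\lfloor N^{1/3}\rfloor$. Dividing the recurrence by $a_{j_1}$ gives
$$q_{m+1}+q_{m-1}-2\omega q_m=e_m,\qquad \Big(\sum_{|m|\le M}e_m^2\Big)^{1/2}\le \frac{CM}{N},$$
for a real number $\omega$. In terms of the Chebyshev polynomials $T_m$ and $U_m$, the sums $s_m=q_m+q_{-m}$ are
$$s_m=2q_0T_m(\omega)+\sum_{|r|<m}U_{m-1-|r|}(\omega)\,e_r .$$

For $0\le k<m$ and real $\omega$, we have $|U_k(\omega)|\le m\max(1,|T_m(\omega)|)$. The Cauchy–Schwarz inequality then gives
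$$|s_m-2q_0T_m|\le C\,\frac{M^{5/2}}N\max(1,|T_m|).\tag{A2}$$

Since $T_{2m}=2T_m^2-1$, at least one of $|T_m|$ and $|T_{2m}|$ is $\frac12$ or larger. The pairs $(m,2m)$ with odd $m\le M/2$ are disjoint. Hence at least $M/4-1$ indices in $[1,M]$ have $|T_m|\ge\frac12$.

Because $\sum_{m\ge1}s_m^2\le2$, one of these indices also has $|s_m|\le CM^{-1/2}$. At that index, Eq. (A2) yields
$$|q_0|\le C\big(M^{-1/2}+M^{5/2}/N\big)=O(N^{-1/6}),$$
which is Eq. (A1).

## Appendix B: Low-Temperature Solution

*Main point.* We obtain the finite-temperature correlators and Eq. (20) for one channel. The method is the conformal scaling analysis of Ref. [11], combined with a sum rule of the kind used in Ref. [9].

Remove the factor $e^{z_0\tau}$ from the propagators, and put $\alpha_F=\alpha$ and $\alpha_J=1-\alpha$. For $\tau$ and $\beta-\tau$ much larger than $1/T_K$, the equations are conformally covariant. Equation (15) then becomes
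$$G_X(\tau)\simeq \mathcal A_X\Big[\frac{\pi T}{\sin\pi T\tau}\Big]^{\alpha_X}.\tag{B1}$$
No extra factor $e^{cT\tau}$ occurs. Equations (6) and (7) determine $G_X(\tau)$ from $g_\pm$ at earlier times, and at fixed $\tau$ the thermal correction to $g_\pm$ is $O(T^2)$.

**Multipole correlators.** At $T=0$, insert the conformal three-point form
$$G_X^{(l)}(t,s)\propto\mathcal A_X(t+s)^{\Delta-\alpha_X}(ts)^{-\Delta}$$
into the ladder equations. Two Beta integrals show that a rung on line $X$ contributes the factor
$$\psi_l\,\frac{\Gamma(2-\alpha_X)\,\Gamma(\alpha_X-\Delta)}{\Gamma(\alpha_X)\,\Gamma(2-\alpha_X-\Delta)}.$$
The product of the two factors is
$$\frac{\psi_l^2\,\alpha(1-\alpha)}{(\alpha-\Delta)(1-\alpha-\Delta)}.$$
Setting it equal to 1 reproduces the quadratic equation of Sec. V A by an independent route. The conformal map used in Eq. (B1), followed by Eq. (11), gives the correlator quoted above Eq. (19).

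**Entropy.** Write
$$\lim_{\beta\to\infty}G_X(\beta-t)=\int_0^\infty dx\,\ell_X(x)e^{-xt}.$$
Equation (B1) is symmetric under $\tau\to\beta-\tau$. Comparing its two ends gives, for both values of $X$,
$$\lim_{x\to0}\ell_XY_X=\frac1{\Gamma(\alpha_X)\Gamma(1-\alpha_X)}=\frac{\sin\pi\alpha}\pi .\tag{B2}$$

Near $\tau=\beta$, the convolutions in Eqs. (6) and (7) receive contributions only from their two ends. They reduce to $Y_X^2\ell_X=\sigma_X$, where
$$\sigma_F(x)=\rho\int_0^D d\epsilon\,\ell_J(x-\epsilon),\qquad \sigma_J(x)=\gamma\rho\int_0^D d\epsilon\,\ell_F(x-\epsilon),$$
and $\ell_X$ vanishes at negative arguments.

Put $E_X(x)=G_X(x)-G_X(x+D)$. Equation (13) reads $Y_F'=1+\rho E_J$ and $Y_J'=\gamma\rho E_F$. Multiply these by $\ell_F$ and $\ell_J/\gamma$, respectively, and integrate over $x>x_0$. Use $\ell_XY_X'=-\sigma_XG_X'$ and integrate by parts. Up to terms that vanish with $x_0$,
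$$\int\ell_F+\rho\int\ell_FE_J=(\ell_FY_F)(x_0)+\rho\int\ell_JE_F,$$
$$\rho\int\ell_JE_F=\gamma^{-1}(\ell_JY_J)(x_0)+\rho\int\ell_FE_J .$$

On adding the two equations, the mixed integrals cancel. Let $x_0\to0$, and use Eq. (B2) and $1+1/\gamma=1/\alpha$. This gives
$$G_F(\beta)\to\int_0^\infty dx\,\ell_F=\frac{\sin\pi\alpha}{\pi\alpha},$$
and hence Eq. (20).

As a check, the SU($n$)×SU($m$) model with a fundamental impurity has $e^{S_0}=\sin\frac{\pi n}{n+m}\big/\sin\frac\pi{n+m}$ [11]. For large $n=d_F$ and $m=d_J$, this agrees with Eq. (20).
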